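\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Tors}{\operatorname{Tors}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Incompressible tori, first homology and left-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed, orientable, irreducible 3-manifold containing $t\ge1$ disjoint, non-parallel incompressible tori has a left-orderable fundamental group whenever its first homology has order less than $2^{(t+3)/2}$. Nothing is assumed about the pieces between the tori, and graph manifolds show that the exponential rate is optimal. The proof runs a Euclidean algorithm on slopes along the tree of pieces, with input from taut foliations and the Thurston norm.
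\end{abstract}

\maketitle

\section{Introduction}

A non-trivial group is \emph{left-orderable} if it carries a total ordering invariant under left multiplication. Let $Y$ be a closed, orientable, irreducible 3-manifold. If $H_1(Y)$ is infinite then $\pi_1(Y)$ is left-orderable \cite{BRW}. In general, the L-space conjecture \cite{BGW} predicts that $\pi_1(Y)$ is left-orderable exactly when $Y$ is not a Heegaard Floer L-space.

An incompressible torus splits $\pi_1(Y)$ as an amalgam, to which the criterion of Bludov and Glass \cite{BG} can be applied. In this way Clay, Lidman and Watson \cite{CLW} proved that irreducible toroidal graph manifolds with trivial first homology have left-orderable fundamental groups. The conjecture has since been established for all graph manifolds \cite{BC1,HRRW}. Boyer, Gordon and Hu \cite[Theorem 2.1]{BGH1} removed the graph manifold hypothesis from \cite{CLW}, and showed that $\pi_1(Y)$ is left-orderable whenever $Y$ is toroidal and $|H_1(Y)|\le4$. The number 4 cannot be raised: there are toroidal L-spaces with $|H_1|=5$, obtained by gluing two trefoil exteriors \cite[Theorem 57]{HRW}, and their groups are not left-orderable.

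These examples contain only one incompressible torus. For surgeries on satellite knots in $S^3$, it is known that certain configurations of several tori force left-orderability \cite{BGH2}. We show that in any 3-manifold, the threshold on the homology grows exponentially with the number of tori.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed, orientable, irreducible 3-manifold containing $t\ge1$ pairwise disjoint, pairwise non-parallel incompressible tori. If
\[ |H_1(Y)|<2^{(t+3)/2}, \]
then $\pi_1(Y)$ is left-orderable.
\end{theorem}

For $t=1$ this is contained in \cite{BGH1}, which also covers the boundary case $|H_1(Y)|=4$, and whose detection theorem starts our induction. For every $t\ge2$ it goes beyond that result. For example, it applies when $|H_1(Y)|\le5$ for $t=2$, when $|H_1(Y)|\le7$ for $t=3$, and when $|H_1(Y)|\le90$ for $t=10$. As far as we know, the order of $H_1(Y)$ was not previously known to give any bound on the number of tori when $\pi_1(Y)$ is not left-orderable.

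The rate of growth is the right one. Let $n(t)$ be the least order of $H_1(Y)$ among closed, orientable, irreducible $Y$ that contain $t$ such tori and have non-left-orderable fundamental group.

\begin{theorem}\label{thm:sharp}
For every $t\ge1$ we have $2^{(t+3)/2}\le n(t)\le 3(t+4)\,2^{t/2}$. In particular $n(t)^{1/t}\to\sqrt2$.
\end{theorem}

We do not close the remaining gap, which is a factor linear in $t$.

The proof of Theorem \ref{thm:main} works inwards from the ends of the tree of pieces. At each stage, part of $Y$ is replaced by a solid torus whose meridian is a slope that can be realized by left orderings. Choosing a slope at distance one from a longitude halves the order of the homology, as in the Euclidean algorithm. Such slopes are used for satellite knots in \cite{BGH2}, where patterns of winding number one give steps in the Farey graph. The difficulty in general is that the best slope may not be available. We therefore carry two slopes through the induction, and use the shape of the dual Thurston ball to show that a piece cannot obstruct both.

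\subsection*{A remark on conventions}
All 3-manifolds are compact, connected and oriented, and homology has integer coefficients unless stated otherwise. A \emph{slope} on a torus is a primitive homology class up to sign. Two slopes are \emph{dual} if their intersection number is $\pm1$. The tori in Theorem \ref{thm:main} need not be JSJ tori; for instance, $Y$ may be Seifert fibred.

\subsection*{Organization}
Section \ref{sec:groups} recalls order-detection and the gluing theorem. Section \ref{sec:proof} constructs the circle actions that we need and proves Theorem \ref{thm:main}. Section \ref{sec:examples} contains the examples for Theorem \ref{thm:sharp} and describes what remains open.

\section{Order-detection and relevant background}\label{sec:groups}

A left ordering of $\bZ^2$ determines a line in $\bR^2$ that has only positive elements on one side and only negative elements on the other. The ordering \emph{has slope $\alpha$} if $\alpha$ spans this line. The following notion is due to Boyer and Clay \cite{BC1,BC2}; see also \cite[\S6.6]{BGH1}.

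\begin{definition}
Let $X$ be an irreducible 3-manifold whose boundary consists of incompressible tori $T_i$. A tuple of slopes $\alpha_i$ on $T_i$ is \emph{order-detected} in $X$ if $\pi_1(X)$ has a left ordering all of whose conjugates have slope $\alpha_i$ on $\pi_1(T_i)$, for every $i$.
\end{definition}

The next theorem rests on \cite{BG}, and extends the method of gluing along matching slopes introduced in \cite{CLW}.

\begin{theorem}[{Boyer-Clay \cite{BC2}, Boyer-Gordon-Hu \cite[Theorem 7.6]{BGH1}}]\label{thm:glue}
Cut an irreducible rational homology sphere $Y$ along a non-empty family of disjoint, non-parallel incompressible tori, and choose a slope on each torus. If the resulting tuple is order-detected in every component, then $\pi_1(Y)$ is left-orderable.
\end{theorem}

\begin{theorem}[{Boyer-Gordon-Hu \cite[Theorem 1.3(2)]{BGH1}}]\label{thm:BGH}
Let $A\not\cong S^1\times D^2$ be an irreducible rational homology solid torus whose longitude is null-homologous, and suppose that $\Tors H_1(A)$ is a $\bZ/2$-vector space. Then every slope dual to the longitude is order-detected in $A$.
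\end{theorem}

Our other orderings come from actions on the line. Let $\Homeo_\bZ(\bR)$ be the group of homeomorphisms of $\bR$ commuting with $s\mapsto s+1$, and let $\tau$ denote translation number. It is invariant under conjugation, is a homomorphism on abelian subgroups, and satisfies $|\tau(gh)-\tau(g)-\tau(h)|\le1$ (see \cite{scl,Ghys}). Given a representation of a group in $\Homeo_\bZ(\bR)$, we also write $\tau$ for the induced function on the group.

Suppose that $S$ is a compact, connected, oriented surface with $\chi(S)\le0$, and that $\pi_1(S)$ is represented in $\Homeo_\bZ(\bR)$. Decomposing $S$ into pairs of pants when $\chi(S)<0$ gives the Milnor-Wood inequality
\begin{equation}\label{eq:MW}
\Big|\sum_{c\subset\partial S}\tau(c)\Big|\le-\chi(S).
\end{equation}
Equality holds if the underlying circle action is semi-conjugate to the holonomy of a hyperbolic structure with geodesic boundary. The sign of the sum is then determined by the orientations.

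\begin{lemma}\label{lem:tau}
Let $X$ be an irreducible 3-manifold whose boundary is a non-empty union of incompressible tori $T_i$, and let $\rho\colon\pi_1(X)\to\Homeo_\bZ(\bR)$ be a homomorphism. If the kernel of $\tau$ on $H_1(T_i)$ is generated by a slope $\alpha_i$ for each $i$, then $(\alpha_i)$ is order-detected in $X$.
\end{lemma}

\begin{proof}
The group $\pi_1(X)$ is left-orderable by \cite[Theorem 1.1]{BRW}. Order it by comparing the points $\rho(g)(0)$, and break ties with a left ordering of the stabilizer of $0$. An element with $\tau>0$ moves every point to the right, so it is positive in every conjugate of this ordering.
\end{proof}

The lemma applies in particular to a class $\varphi\in H^1(X)$ acting by translations, in which case $\tau=\varphi$.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $Y$ is a closed, irreducible, toroidal 3-manifold and \emph{$\pi_1(Y)$ is not left-orderable}. In particular $Y$ is a rational homology sphere. Enlarging the given family of tori only strengthens the conclusion. We may therefore fix a maximal family $\sT$ of disjoint, non-parallel incompressible tori, and let $t=|\sT|$.

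\subsection{Torus decompositions of rational homology spheres}

Every torus in $\sT$ separates, so $\sT$ cuts $Y$ into $t+1$ \emph{pieces} arranged in a tree. No piece is $T^2\times I$, and every incompressible torus in a piece is boundary-parallel. By Thurston's hyperbolization theorem, a piece with at least two boundary components is hyperbolic, a cable space, or the product of a pair of pants with $S^1$.

Let $W$ be a piece, with boundary tori $T_0,\dots,T_m$. Every closed oriented surface in $W$ separates, so $H_2(W)$ is generated by the $T_i$ and $b_1(W)=m+1$. For $\gamma_i\in H_1(T_i)$, set
\[ \Theta(\gamma_0,\dots,\gamma_m)=|\Tors H_1(W)|\cdot\det(\gamma_0,\dots,\gamma_m), \]
where the determinant is taken in a fixed basis of $H_1(W)/\Tors$. This form is multilinear. When the $\gamma_i$ are slopes, $|\Theta|$ is the order of the first homology of the Dehn filling $W(\gamma_0,\dots,\gamma_m)$. Here and below, an infinite group is assigned order $0$.

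If $X$ is a rational homology solid torus whose longitude $\lambda$ has order $d$ in $H_1(X)$, put
\[ \omega(X)=d\,|\Tors H_1(X)|\,\lambda\in H_1(\partial X). \]
Put $\omega(X)=0$ if $\partial X$ is a torus and $b_1(X)>1$. The standard formula for the homology of a union (see \cite[\S3]{BGW}) reads
\begin{equation}\label{eq:order}
|H_1(X\cup X')|=|\omega(X)\cdot\omega(X')|.
\end{equation}

A \emph{branch} is the closure of one side of a torus in $\sT$. A branch $A$ consists of the piece $W$ containing $T_0=\partial A$, together with smaller branches $A_1,\dots,A_m$ attached along the other boundary tori $T_1,\dots,T_m$ of $W$. We keep this notation, and write $\omega_j=\omega(A_j)$. Using \eqref{eq:order} to replace the $A_j$ by solid tori one at a time, we obtain
\begin{equation}\label{eq:branch}
|\omega(A)\cdot\xi|=|\Theta(\xi,\omega_1,\dots,\omega_m)|\qquad\text{for all }\xi\in H_1(T_0).
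\end{equation}

Call a tuple of slopes $(\gamma_0,\dots,\gamma_m)$ on $\partial W$ \emph{meridional} if $|\Theta(\gamma_0,\dots,\gamma_m)|=1$. Then $W$ is the exterior of a link in an integer homology sphere, and its meridians $\gamma_i$ form a basis of $H_1(W)$. We write $\varphi_0,\dots,\varphi_m$ for the dual basis of $H^1(W)$, $\lambda_i$ for the preferred longitudes, and $\ell_{ij}$ for the linking numbers. Thus $\lambda_i=\sum_{j\ne i}\ell_{ij}\gamma_j$ in $H_1(W)$. Up to an overall sign,
\begin{equation}\label{eq:det}
\Theta(p_0\gamma_0+q_0\lambda_0,\dots,p_m\gamma_m+q_m\lambda_m)=\det(M),\qquad M_{ii}=p_i,\quad M_{ij}=q_i\ell_{ij}\ \ (i\ne j).
\end{equation}

\subsection{Input from taut foliations}

Let $x$ be the Thurston norm on $H^1(W;\bR)\cong H_2(W,\partial W;\bR)$, and let $B^*$ be the set of linear functionals $e$ with $|e|\le x$. This is a symmetric polytope, and it has non-empty interior when $W$ is hyperbolic \cite{Thurston}. For a vertex $e$ of $B^*$, the classes $\varphi$ at which $e$ is the only point of $B^*$ with $e(\varphi)=x(\varphi)$ form a non-empty open cone $C_e$.

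For integral $\psi$, the number $x(\psi)$ has the parity of the number of boundary curves of a norm-minimizing surface. This parity depends only on $\psi$ modulo 2. If $\varphi\in C_e$ is integral and $k$ is large and even, then $e(\psi)=x(k\varphi+\psi)-kx(\varphi)\equiv x(\psi)\pmod 2$. For a meridional tuple, it follows that every vertex $e$ satisfies
\begin{equation}\label{eq:parity}
e(\varphi_i)\equiv1+\sum_{j\ne i}\ell_{ij}\pmod2.
\end{equation}

For $\psi\in H^1(W)$, let $\partial\psi\in H_1(\partial W)$ be the boundary of the dual class. Given a representation of $\pi_1(W)$ in $\Homeo_\bZ(\bR)$, let $\tau(\partial\psi)$ be the sum of the translation numbers of its components in the groups $H_1(T_i)$. The following is a version of \cite[Theorem 1.5]{BGH1} for several boundary tori. As there, the action comes from a universal circle.

\begin{proposition}\label{prop:circle}
Let $W$ be a piece with $H_1(W)$ torsion-free, and let $e\ne0$ be a vertex of $B^*$. There is a homomorphism $\rho\colon\pi_1(W)\to\Homeo_\bZ(\bR)$ such that $\tau$ takes integer values on each $\pi_1(T_i)$, and $\tau(\partial\psi)=e(\psi)$ for all $\psi\in H^1(W)$.
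\end{proposition}

\begin{proof}
\emph{Step 1: a closed manifold.} Each restriction $H^1(W)\to H^1(T_i)$ is non-zero. We can therefore choose an integral $\varphi\in C_e$ that is non-zero on every $T_i$. Represent it by a norm-minimizing surface $S$ with no closed components, whose boundary curves on each $T_i$ are essential and coherently oriented. Let $\delta_i$ be their slope, and choose $f_i$ dual to $\delta_i$.

Let $F$ be a torus with one boundary component. Attach a copy of $F\times S^1$ to each $T_i$, matching $\partial F$ with $\delta_i$ and $S^1$ with $f_i$. This gives a closed irreducible manifold $Z$. Cap off $S$ with parallel copies of $F$ to obtain a closed surface $\widehat S\subset Z$, all of whose components have negative Euler characteristic. The Thurston norm is additive under cutting along incompressible tori \cite[Proposition 3.5]{EN}, so $\widehat S$ is norm-minimizing.

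\emph{Step 2: a circle action.} By Gabai \cite[Theorem 5.5]{Gabai}, $\widehat S$ is a union of leaves of a co-oriented taut foliation of $Z$ of finite depth.

This foliation has no torus leaf. Indeed, put an incompressible torus in minimal position with respect to the $T_i$. If it meets some $F\times S^1$, then it is vertical there. Otherwise it lies in $W$ and is parallel to some $T_i$. In either case it contains a curve freely homotopic to some $f_i$. Since $f_i\cdot\widehat S\ne0$, it cannot be disjoint from $\widehat S$.

The support of an invariant transverse measure is a union of minimal sets \cite[Chapter X]{HH}, and in finite depth these are compact leaves. Hence every such measure has negative Euler characteristic, and by Candel's theorem \cite{Candel} there is a metric in which all leaves are hyperbolic. The foliation then has a universal circle \cite[Theorem 6.2]{CD}. We use only the following consequence. There is an action $\sigma\colon\pi_1(Z)\to\Homeo_+(S^1)$ whose restriction to $\pi_1(R)$, for each component $R$ of $\widehat S$, is semi-conjugate to a Fuchsian action. The semi-conjugacy is a monotone map of degree one onto the circle at infinity of the oriented surface $R$.

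\emph{Step 3: peripheral rotation numbers.} Fix $i$, and consider a copy of $F$ attached along $T_i$, lying in a component $R$. Let $\pi$ be the monotone map for $R$. The element $\delta_i$ is hyperbolic in the Fuchsian action, so $\sigma(\delta_i)$ has rotation number zero. We claim that $\sigma(f_i)$ has a fixed point.

The group $\sigma(\pi_1(F))$ has no finite orbit. It therefore has a unique minimal set $\Lambda$, which is infinite \cite[Proposition 5.6]{Ghys}. The points lying in the interior of no fibre of $\pi$ form a non-empty closed invariant set, and so this set contains $\Lambda$.

Take $g\ne1$ in $\pi_1(F)$, and let $J_1,J_2$ be the preimages under $\pi$ of the two open arcs between the fixed points of $g$. These are components of the complement of the fixed set of $\sigma(g)$, and $\sigma(g)$ moves their points in opposite directions. Every other component lies in the interior of a fibre of $\pi$, and so misses $\Lambda$. Since $\Lambda$ is infinite, it meets one of the two intervals, say $J_1$.

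Now $f_i$ commutes with $\pi_1(F)$. Hence $\sigma(f_i)$ preserves $\Lambda$ and permutes the components, respecting the direction in which $\sigma(g)$ moves them. It must preserve $J_1$, and so it fixes the endpoints of $J_1$. This proves the claim, and shows that rotation number vanishes on $\pi_1(T_i)$.

\emph{Step 4: the lift.} We have $H^2(W)\cong\operatorname{Hom}(H_2(W),\bZ)$, and $H_2(W)$ is generated by tori. The Euler class of a circle action vanishes on tori, so $\sigma|_{\pi_1(W)}$ lifts to some $\rho\colon\pi_1(W)\to\Homeo_\bZ(\bR)$. By Step 3, $\tau$ is integral on each $\pi_1(T_i)$.

Applying \eqref{eq:MW} to norm-minimizing surfaces shows that the functional $\psi\mapsto\tau(\partial\psi)$ lies in $B^*$. Each component of $S$ is an essential subsurface of $\widehat S$, so it attains equality in \eqref{eq:MW}, always with the same sign. After conjugating $\rho$ by a reflection if necessary, we have $\tau(\partial\varphi)=x(\varphi)$. As $\varphi\in C_e$, the functional is $e$.
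\end{proof}

\begin{definition}
A meridional tuple on $\partial W$ is \emph{non-degenerate} if some vertex $e$ of $B^*$ has $e(\varphi_i)\ne0$ for every $i$. Otherwise it is \emph{degenerate}.
\end{definition}

\begin{corollary}\label{cor:meridional}
A non-degenerate meridional tuple is order-detected in $W$.
\end{corollary}

\begin{proof}
Take $\rho$ from Proposition \ref{prop:circle} for the given vertex $e$. Multiplying $\rho$ by the integer translations prescribed by a class in $H^1(W)$ adds that class to $\tau$. This leaves each $\tau(\partial\psi)$ unchanged, since $\partial\psi$ is null-homologous in $W$. The $\gamma_i$ form a basis of $H_1(W)$, so we can arrange that $\tau(\gamma_i)=0$ for all $i$.

The class $\partial\varphi_i$ consists of $\pm\lambda_i$ and multiples of the $\gamma_j$. Thus $\tau(\lambda_i)=\pm e(\varphi_i)\ne0$, and Lemma \ref{lem:tau} applies.
\end{proof}

Degenerate tuples are rigid when there are two boundary components.

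\begin{lemma}\label{lem:degenerate}
Suppose that $\partial W=T_0\cup T_1$ and that $(\gamma_0,\gamma_1)$ is a degenerate meridional pair. Then the bilinear form $\Theta$ is non-singular. Moreover, the unordered pair of slopes $\{\gamma_0,\lambda_0\}$ on $T_0$ is the same for all degenerate meridional pairs.
\end{lemma}

\begin{proof}
By \eqref{eq:parity}, $\ell_{01}$ is odd. Hence $\Theta=\pm(p_0p_1-\ell_{01}^2q_0q_1)$ is non-singular.

Suppose that $W$ is a cable space with fibre $h$. Then $x(\psi)$ is a positive multiple of $|\psi(h)|$, so degeneracy means that $\varphi_0(h)=0$ or $\varphi_1(h)=0$. Both boundary tori inject in rational homology, so one of the $\gamma_i$ is the fibre slope. The filling then has a lens space summand, which is impossible in an integer homology sphere.

Thus $W$ is hyperbolic, and $B^*$ is a polygon with non-empty interior. Its vertices lie on the two lines annihilating $\varphi_0$ and $\varphi_1$, and each of these lines must contain a vertex. So the unordered pair $\{\bR\varphi_0,\bR\varphi_1\}$ is determined by $W$. Since $\ell_{01}\ne0$, the kernels of $\varphi_0$ and $\varphi_1$ on $H_1(T_0)$ are generated by $\lambda_0$ and $\gamma_0$ respectively.
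\end{proof}

\subsection{A relative version and the proof of Theorem \ref{thm:main}}

\begin{definition}
A slope $\alpha$ on the boundary of a branch $A$ is \emph{admissible} for $A$ if the following holds. One can cut $A$ along some (possibly none) of the tori of $\sT$ in its interior, and choose slopes on these tori, so that together with $\alpha$ they are order-detected in every component.
\end{definition}

By Theorem \ref{thm:glue} and our standing assumption, no slope is admissible for both sides of a torus in $\sT$.

There are two ways to pass from the $A_j$ to $A$. First, if $\alpha_j$ is admissible for $A_j$ for $j=1,\dots,m$, and $(\mu,\alpha_1,\dots,\alpha_m)$ is meridional and non-degenerate, then $\mu$ is admissible for $A$ by Corollary \ref{cor:meridional}. The second way uses only homology. Define $\eta(\alpha_1,\dots,\alpha_m)\in H_1(T_0)$ by
\[ \eta(\alpha_1,\dots,\alpha_m)\cdot\gamma=\Theta(\gamma,\alpha_1,\dots,\alpha_m)\qquad\text{for all }\gamma\in H_1(T_0). \]
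If $\eta=\eta(\alpha_1,\dots,\alpha_m)$ is primitive, then $(\mu,\alpha_1,\dots,\alpha_m)$ is meridional for every $\mu$ dual to $\eta$, and for this tuple $\lambda_0=\pm\eta$.

\begin{lemma}\label{lem:longitude}
If $\alpha_j$ is admissible for $A_j$ for $j=1,\dots,m$, then $\eta=\eta(\alpha_1,\dots,\alpha_m)$ is non-zero, and its slope is admissible for $A$.
\end{lemma}

\begin{proof}
Choose a non-zero $\varphi\in H^1(W)$ vanishing on $\alpha_1,\dots,\alpha_m$. If $\eta\ne0$, then $\varphi$ is non-zero on $T_0$, and its kernel there is the slope of $\eta$. If $\eta=0$, then $W(\alpha_1,\dots,\alpha_m)$ has first Betti number at least two, while $H_1(T_0)$ has image of rank one in its homology. In that case we choose $\varphi$ to vanish on $T_0$ as well.

Let $X$ be the union of $W$ with those components of $Y\smallsetminus W$ on whose boundary $\varphi$ vanishes, and extend $\varphi$ by zero over them. Since $b_1(Y)=0$, we have $X\ne Y$. By Lemma \ref{lem:tau}, the kernels of $\varphi$ on the components of $\partial X$ form an order-detected tuple. On a torus $T_j\subset\partial X$ with $j\ge1$, this kernel is $\alpha_j$.

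If $\eta=0$, then $T_0\not\subset\partial X$, and Theorem \ref{thm:glue} shows that $\pi_1(Y)$ is left-orderable, a contradiction. So $\eta\ne0$. Then $X\subset A$ and $T_0\subset\partial X$, and the slope of $\eta$ is admissible.
\end{proof}

Fix a class $\xi$ on a torus, and call $v(\gamma)=|\gamma\cdot\xi|$ the \emph{value} of a slope $\gamma$. Suppose that $v(\lambda)>0$ and that $\mu$ is dual to $\lambda$. The numbers $(\mu+k\lambda)\cdot\xi$ form an arithmetic progression with difference $\pm v(\lambda)$. Taking the two terms on either side of zero gives the division step of the algorithm:
\begin{equation}\label{eq:euclid}
\text{there are distinct slopes }\mu,\mu'\text{ dual to }\lambda\text{ with }v(\mu)+v(\mu')=v(\lambda).
\end{equation}

Theorem \ref{thm:main} will follow from this relative statement.

\begin{theorem}\label{thm:relative}
Let $A$ be a branch made of $r$ pieces, let $\xi\in H_1(\partial A)$, and put
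\[ K=\frac{|\omega(A)\cdot\xi|^2}{2^{r+1}}. \]
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is an admissible slope $\gamma$ with $v(\gamma)^2\le K/2$.
\item[(b)] There are distinct admissible slopes $\gamma,\gamma'$ with $v(\gamma)v(\gamma')\le K$.
\end{enumerate}
In particular, some admissible slope satisfies $v(\gamma)^2\le K$.
\end{theorem}

\begin{proof}
We induct on $r$. Let $r_j$ be the number of pieces of $A_j$, so that $r=1+\sum r_j$, and put $N=|\omega(A)\cdot\xi|$. Every integral linear functional on $H_1(T_j)$ is given by intersection with a class. We may therefore apply the inductive hypothesis to $A_j$ with the functional obtained by fixing all the other arguments of $\Theta$. We do so using \eqref{eq:branch}. Note also that the slope of $\eta(\alpha_1,\dots,\alpha_m)$ has value $|\Theta(\xi,\alpha_1,\dots,\alpha_m)|$ divided by the divisibility of $\eta$.

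\medskip
\noindent\textbf{Case $m=0$.} Here $K=N^2/4$. Write $\omega(A)=c\lambda$ with $c=d\,|\Tors H_1(A)|$. The slope $\lambda$ is admissible by Lemma \ref{lem:longitude}, and $v(\lambda)=N/c$. If $c\ge3$ or $N=0$, then (a) holds.

Otherwise $c\le2$. Since $d$ divides $|\Tors H_1(A)|$, we have $d=1$ and $|\Tors H_1(A)|\le2$. By Theorem \ref{thm:BGH} all slopes dual to $\lambda$ are admissible, and \eqref{eq:euclid} gives (b).

\medskip
\noindent\textbf{Case $m=1$.} For a slope $\alpha$ on $T_1$, put $a(\alpha)=|\Theta(\xi,\alpha)|$. Call an admissible $\alpha$ \emph{blocked} if no slope admissible for $A$ has value at most $a(\alpha)/2$.

Suppose that $\alpha$ is blocked. By Lemma \ref{lem:longitude}, $\eta(\alpha)$ is primitive and is an admissible slope of value $a(\alpha)>0$. Take $\mu,\mu'$ dual to $\eta(\alpha)$ as in \eqref{eq:euclid}, with $v(\mu)\le a(\alpha)/2$. Then $\mu$ is not admissible, so $(\mu,\alpha)$ is degenerate. Lemma \ref{lem:degenerate} shows that $(\mu',\alpha)$ is non-degenerate, so $\mu'$ is admissible. Thus $\eta(\alpha)$ and $\mu'$ are distinct admissible slopes, and the product of their values is at most $a(\alpha)^2$.

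By induction, either there is an admissible $\alpha$ with $a^2\le K$, or there are admissible $\alpha\ne\alpha'$ with $a\le a'$ and $aa'\le2K$. Here $a=a(\alpha)$ and $a'=a(\alpha')$. In both cases $a^2\le2K$. If $\alpha$ is not blocked, then (a) holds. If $\alpha$ is blocked and $a^2\le K$, then (b) holds by the previous paragraph.

It remains to consider the case in which $\alpha$ is blocked and $aa'\le2K<2a^2$, so that $a'<2a$. We claim that $\alpha'$ is not blocked. If it were, there would be degenerate pairs $(\mu,\alpha)$ and $(\nu,\alpha')$ with $v(\mu)\le a/2$, and Lemma \ref{lem:degenerate} would give
\[ \{\mu,\eta(\alpha)\}=\{\nu,\eta(\alpha')\}. \]
But $\eta(\alpha')\ne\mu$ because $v(\eta(\alpha'))=a'>a/2$, and the slopes $\eta(\alpha')$ and $\eta(\alpha)$ differ because $\Theta$ is non-singular. This proves the claim.

Hence there is an admissible $\gamma$ with $v(\gamma)\le a'/2<a$. It differs from $\eta(\alpha)$, whose value is $a$, and the two slopes satisfy (b).

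\medskip
\noindent\textbf{Case $m=2$.} For a slope $\beta$ on $T_2$, put
\[ b(\beta)=2^{-(r_1+1)/2}\,|\Theta(\xi,\omega_1,\beta)|. \]
The inductive hypothesis for $A_1$, applied to $\Theta(\xi,\cdot,\beta)$, holds with $b(\beta)^2$ in place of $K$. In particular, some admissible $\alpha$ has $|\Theta(\xi,\alpha,\beta)|\le b(\beta)$.

Apply the inductive hypothesis to $A_2$ and $\Theta(\xi,\omega_1,\cdot)$. If it gives an admissible $\beta$ with $b(\beta)^2\le K/2$, then (a) follows from Lemma \ref{lem:longitude}. Otherwise it gives admissible $\beta\ne\beta'$ with $b(\beta)\le b(\beta')$ and $b(\beta)b(\beta')\le K$.

Now apply the hypothesis to $A_1$ and $\Theta(\xi,\cdot,\beta)$. Its first alternative again yields (a). We may therefore assume that there are admissible $\alpha\ne\alpha'$ with
\[ a=|\Theta(\xi,\alpha,\beta)|\le a'=|\Theta(\xi,\alpha',\beta)|,\qquad aa'\le b(\beta)^2\le K. \]
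Choose also an admissible $\alpha''$ with $a''=|\Theta(\xi,\alpha'',\beta')|\le b(\beta')$. Then $aa''\le K$.

The slopes of $\eta(\alpha,\beta)$, $\eta(\alpha',\beta)$ and $\eta(\alpha'',\beta')$ are admissible, with values at most $a$, $a'$ and $a''$. So (b) holds unless all three are the same slope $\lambda$. In that case (a) holds, unless $v(\lambda)>0$ and both $\eta(\alpha,\beta)$ and $\eta(\alpha',\beta)$ are primitive. Assume that this is so. Since $v(\lambda)^2=aa'\le K$, by \eqref{eq:euclid} it suffices to show that \emph{every slope $\mu$ dual to $\lambda$ is admissible}.

Use the coordinates of the meridional triple $(\mu,\alpha,\beta)$, in which $\lambda_0=\pm\lambda$. Write
\[ \alpha'=p'\alpha+q'\lambda_1,\qquad\alpha''=p''\alpha+q''\lambda_1,\qquad\beta'=p\beta+q\lambda_2, \]
where $q'\ne0$ and $q\ne0$. By \eqref{eq:det},
\[ 0=\Theta(\lambda_0,\alpha',\beta)=\pm q'\ell_{01}^2, \]
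so $\ell_{01}=0$. It follows that $\eta(\lambda_1,\beta)=0$. Lemma \ref{lem:longitude} then shows that $\lambda_1$ is not admissible, so $p''\ne0$. Using \eqref{eq:det} again,
\[ 0=\Theta(\lambda_0,\alpha'',\beta')=\pm p''q\,\ell_{02}^2, \]
so $\ell_{02}=0$. Thus $\lambda_0$ is null-homologous in $W$. This cannot happen in the product of a pair of pants with $S^1$, so $W$ is hyperbolic.

Choose a vertex $e$ of $B^*$ with $e(\varphi_1)\ne0$. By \eqref{eq:parity}, $e(\varphi_0)$ is odd. If $e(\varphi_2)\ne0$, then $(\mu,\alpha,\beta)$ is non-degenerate. If $e(\varphi_2)=0$, then $\ell_{12}$ is odd, again by \eqref{eq:parity}. The triple $(\mu,\alpha',\beta)$ is also meridional, so we may take $p'=1$. Its dual basis is then
\[ \varphi_0,\qquad\varphi_1,\qquad\varphi_2-q'\ell_{12}\varphi_1, \]
and $e$ is non-zero on all three classes. In either case $\mu$ is admissible.

\medskip
\noindent\textbf{Case $m\ge3$.} Starting from $\Theta(\xi,\omega_1,\dots,\omega_m)$, replace the $\omega_j$ one at a time by admissible slopes $\alpha_j$, using the last assertion of the theorem for $A_j$. This gives
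\[ \Theta(\xi,\alpha_1,\dots,\alpha_m)^2\le\frac{N^2}{2^{\sum(r_j+1)}}=\frac{N^2}{2^{r-1+m}}\le\frac K2, \]
and (a) follows from Lemma \ref{lem:longitude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ and $A'$ be the two sides of a torus in $\sT$, made of $r$ and $r'$ pieces, so that $r+r'=t+1$. Apply Theorem \ref{thm:relative} to $A'$ with $\xi=\omega(A)$. By \eqref{eq:order}, we obtain a slope $\beta$, admissible for $A'$, with
\[ |\beta\cdot\omega(A)|\le2^{-(r'+1)/2}\,|H_1(Y)|. \]
Apply the theorem again, to $A$ with $\xi=\beta$. We obtain a slope $\alpha$, admissible for $A$, with
\[ |\alpha\cdot\beta|\le2^{-(r+1)/2}\,|\omega(A)\cdot\beta|\le2^{-(t+3)/2}\,|H_1(Y)|. \]
No slope is admissible for both sides, so $|\alpha\cdot\beta|\ge1$. Hence $|H_1(Y)|\ge2^{(t+3)/2}$ whenever $\pi_1(Y)$ is not left-orderable.
\end{proof}

\section{Examples, consequences and questions}\label{sec:examples}

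\subsection{The rate of growth is optimal}

The trefoil group is the braid group $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$. Its centre is generated by $z=\sigma_2\sigma_1^2\sigma_2\sigma_1^2$, and a meridian and longitude are $\mu=\sigma_1$ and $\lambda=z\sigma_1^{-6}$. The following fact is well known, and we include a short proof.

\begin{lemma}\label{lem:trefoil}
In every left ordering of $B_3$, the elements $\mu^2\lambda$ and $\mu^3\lambda$ have the same sign.
\end{lemma}

\begin{proof}
The elements are $z\sigma_1^{-4}$ and $z\sigma_1^{-3}$. We may assume that $z>1$, and we show that both are positive. This is clear if $\sigma_1<1$. If $\sigma_1>1$, it suffices to show that $z\sigma_1^{-4}>1$. Suppose instead that $\sigma_1^4z^{-1}\ge1$.

The group $B_3$ is generated by a square root and a cube root of the central element $z$. Hence, for any $g$, there is $k>0$ with $z^kg>1$ and $z^kg^{-1}>1$. Then
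\[ g\sigma_1^{8k}g^{-1}=(z^kg)(\sigma_1^4z^{-1})^{2k}(z^kg^{-1})>1, \]
so every conjugate of $\sigma_1$ is positive. But $z\sigma_1^{-4}=\sigma_2\cdot\sigma_1^2\sigma_2\sigma_1^{-2}$ is a product of two such conjugates, a contradiction.
\end{proof}

For $j\ge2$, let $P_j$ be a planar surface with $j$ boundary components, represented by elements $y_i$ with $y_1\cdots y_j=1$. Let $h$ be the fibre of $P_j\times S^1$. Define $Y_j$ by attaching a trefoil exterior to each boundary torus so that
\[ h=\mu_i^2\lambda_i,\qquad y_i=\mu_i^3\lambda_i. \]

\begin{proposition}\label{prop:examples}
The manifold $Y_j$ is an irreducible graph manifold containing $2j-3$ disjoint, non-parallel incompressible tori. Its fundamental group is not left-orderable, and $|H_1(Y_j)|=3j\cdot2^{j-1}$.
\end{proposition}

\begin{proof}
The parts are irreducible with incompressible boundary, so $Y_j$ is irreducible and the trefoil groups inject. For $j=2$ we take the gluing torus. For $j\ge3$ we take the $j$ gluing tori and the $j-3$ vertical tori over a pants decomposition of $P_j$.

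In a left ordering of $\pi_1(Y_j)$, every $y_i$ would have the sign of $h$ by Lemma \ref{lem:trefoil}. This contradicts $y_1\cdots y_j=1$.

Finally, $H_1(Y_j)$ is generated by the $\mu_i$, subject to $2\mu_i=2\mu_1$ for $i\ge2$ and $3\sum\mu_i=0$. This group has order $3j\cdot2^{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bound is Theorem \ref{thm:main}. For the upper bound, apply Proposition \ref{prop:examples} with $j=\lceil(t+3)/2\rceil\le(t+4)/2$.
\end{proof}

\subsection{JSJ decompositions}

The JSJ tori of an irreducible rational homology sphere are incompressible and pairwise non-parallel. Theorem \ref{thm:main} therefore has the following immediate consequence.

\begin{corollary}
Let $Y$ be a closed, orientable, irreducible, toroidal 3-manifold whose fundamental group is not left-orderable. Then $Y$ has at most $2\log_2|H_1(Y)|-3$ JSJ tori.
\end{corollary}

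For $j\ge3$ the manifold $Y_j$ has $j$ JSJ tori, so this bound has the correct order of magnitude.

\subsection{What remains open}

We know the exact value of $n(t)$ only for $t=1$, where $n(1)=5$ by \cite{BGH1,HRW}. We do not know whether the linear factor in the upper bound of Theorem \ref{thm:sharp} is necessary. Our argument uses only longitudes and the slopes dual to them, whereas the L-space conjecture predicts that whole intervals of slopes are order-detected. For the same reason, we do not decide whether every irreducible toroidal manifold with $|H_1|=6$ has a left-orderable fundamental group. Theorem \ref{thm:main} shows that a counterexample would contain at most two disjoint, non-parallel incompressible tori.

\end{document}
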